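\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{question}{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{Orthonormal divergence-free framings of three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin proved that a closed oriented Riemannian three-manifold carries three divergence-free vector fields which are everywhere orthogonal and of equal non-zero length. Bryant had asked when this length can be one. We show that it always can, in every homotopy class of framings, if the fields are allowed to be H\"older continuous of exponent $\alpha<1/3$. We also show that smooth fields can have common length arbitrarily close to one. Smoothness and unit length cannot be combined in this generality: on a flat torus, some homotopy classes contain no smooth orthonormal divergence-free framing.
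\end{abstract}

\maketitle

Let $(Y,g)$ be a closed, connected, oriented Riemannian three-manifold. A \textit{framing} is a triple of continuous, pointwise independent vector fields $X_1,X_2,X_3$; framings exist by a theorem of Stiefel. A framing is \textit{divergence-free} if $\int_Y X_i(\varphi)\,d\mathrm{vol}_g=0$ for all $i$ and all smooth functions $\varphi$. This condition by itself puts no restriction on the homotopy class.

\begin{thm}[{\cite[p.~182]{Gro}, see also \cite[Appendix A]{Sal}}]\label{gromov}
Every framing of $Y$ is homotopic to a smooth divergence-free framing.
\end{thm}

Call a framing \textit{conformal} if at each point its three vectors are orthogonal and of equal length. Using eigenspinors of the Dirac operator, Lin made the framing compatible with the metric in this sense.

\begin{thm}[\cite{Lin}]\label{lin}
Every $(Y,g)$ admits a smooth conformal divergence-free framing.
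\end{thm}

His method gives no control on the common length. He also asks which homotopy classes occur. The problem behind Theorem \ref{lin} comes from hyperk\"ahler geometry.

\begin{question}[{\cite[Remark 3]{Bry}}]
For which $(Y,g)$ is there an orthonormal divergence-free framing?
\end{question}

Smooth framings of this kind correspond to generalized Killing spinors \cite{MS}, also called Cauchy spinors \cite{FM}. Our main result answers the question in the H\"older category, and controls the length in Theorem \ref{lin}.

\begin{thm}\label{main}
Let $0<\alpha<1/3$. For every $(Y,g)$, every homotopy class of framings contains an orthonormal divergence-free framing of class $C^\alpha$ which is the limit in $C^\alpha$ of smooth conformal divergence-free framings.

In particular, for every $\varepsilon>0$, every homotopy class contains a smooth conformal divergence-free framing whose length lies between $1-\varepsilon$ and $1+\varepsilon$.
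\end{thm}

If $X$ is a conformal divergence-free framing of length $f$, then $f^{-3/2}X$ is orthonormal and divergence-free for the metric $fg$. So the metrics with a \textit{smooth} orthonormal divergence-free framing in a given homotopy class are $C^\alpha$-dense in each conformal class.

One might hope that the orthonormal framing in Theorem \ref{main} can be taken smooth, or equivalently that one can take $\varepsilon=0$. This is false. On a flat torus, a parallel framing identifies positive orthonormal framings with maps to $\SO(3)$, and maps of degree $\pm2$ exist because there are maps of degree $\pm1$ to $S^3$.

\begin{thm}\label{torus}
On a flat three-torus, no smooth orthonormal divergence-free framing has degree $\pm2$.
\end{thm}

The proof of Theorem \ref{main} is an iteration in the style of Nash and Kuiper \cite{Nas,Kui}, with mollification as in \cite{CDS}. To reach the exponent $1/3$ we use two devices which Cao, Hirsch and Inauen \cite{CHI} combined to reach it for isometric immersions of surfaces: repeated integration by parts, and the absorption of errors due to K\"all\'en \cite{Kal}. The closest work on vector fields is by Sz\'ekelyhidi and Ziener \cite{SZ}. They construct a \textit{single} unit divergence-free field on a domain of $\R^3$, which is an underdetermined problem, and they remark that Nash--Kuiper methods would give $C^{\alpha}$ solutions of it for $\alpha<1/3$. Our system is determined. What makes the exponent $1/3$ available for it is that its oscillatory errors have only one essential component, so that one fast wave per stage is enough. That wave follows a global, generally non-integrable, direction field; it is glued from plane waves in the spirit of \cite{DS}. The smooth framings are then obtained by an elliptic argument based on Salamon's regular frames \cite{Sal}.

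\subsection*{Preliminaries on framings.}
Changing the sign of one field if necessary, we consider only positively oriented framings. Fix a smooth positive orthonormal framing, use it to identify $TY$ with $Y\times\R^3$, and write $\partial_1,\partial_2,\partial_3$ for the derivatives along it. A triple of vector fields is then a matrix-valued function $X$ with columns $X_i$, and it is orthonormal when $XX^T=I$. We write $\|X\|_0$ for the supremum of the operator norm, $\|X\|_1$ for the $C^1$ norm, and
\[
\|X\|_{-1}=\sup\Big\{\int_Y\langle X,\varphi\rangle:\|\varphi\|_1\le1\Big\}.
\]
On uniformly bounded sets, convergence in $\|\cdot\|_{-1}$ is weak convergence in $L^2$.

For $v\in\R^3$ let $\hat v$ be the matrix of $v\times\cdot$. The curl, applied to columns, is $\sum_k\hat e_k\partial_k$ plus a smooth term of order zero. Curls are divergence-free, and $\|\curl V\|_{-1}\le C\|V\|_0$.

To a framing $X$ we associate
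\[
h(X)=\det X\,(XX^T)^{-1}.
\]
This is the metric of the coframing $\eta$ for which the forms $\iota_{X_i}d\mathrm{vol}_g$ are $\eta^2\wedge\eta^3$, $\eta^3\wedge\eta^1$, $\eta^1\wedge\eta^2$. It determines $XX^T=\det h\cdot h^{-1}$. We call $X$ \textit{short} if $h(X)<I$. Since $h(tX)=t\,h(X)$, every framing has a short multiple.

The first lemma increases $h$ by Kuiper's corrugations (compare \cite{CDS,SZ}).

\begin{lemma}\label{approx}
Let $X$ be a smooth divergence-free framing, $k>h(X)$ a continuous field of symmetric matrices, and $\varepsilon>0$. There is a smooth divergence-free framing $X'$, homotopic to $X$, with $\|h(X')-k\|_0<\varepsilon$ and $\|X'-X\|_{-1}<\varepsilon$.
\end{lemma}

\begin{proof}
As in \cite{Nas}, a partition of unity writes $k-h(X)$ as a finite sum of terms $a\,\xi\otimes\xi$. Here $\xi=\nabla\phi$ for a smooth function $\phi$, and $a\geq0$ is continuous with compact support in $\{\xi\neq0\}$. It suffices to add one such term up to an arbitrarily small error.

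For $z\in\mathbb{C}$, let $U(z)$ be the matrix which fixes $X^T\xi$ and acts as multiplication by $z$ on the oriented plane $(X^T\xi)^\perp$. For $z\neq0$,
\begin{equation}\label{hU}
h(XU(z))=h(X)+(|z|^2-1)\frac{\det X}{|X^T\xi|^2}\,\xi\otimes\xi .
\end{equation}
The mean of $e^{i\beta\cos t}$ over $t$ is the Bessel function $J_0(\beta)$, which decreases from $1$ to $0$ on an interval $[0,\beta_0]$. Given a smooth function $\beta:Y\to[0,\beta_0)$ with compact support in $\{\xi\neq0\}$, put $z(x,t)=e^{i\beta\cos t}/J_0(\beta)$. We choose $\beta$ so that the coefficient of $\xi\otimes\xi$ in \eqref{hU} is uniformly close to $a$.

The matrix $W=X(U(z)-I)$ has mean zero in $t$, and its columns are orthogonal to $\xi$. Hence $V=-|\xi|^{-2}\hat\xi\int_0^tW\,dt$ is periodic in $t$, and $\hat\xi\,\partial_tV=W$. Therefore
\[
X'=X+\lambda^{-1}\curl\big(V(x,\lambda\phi(x))\big)=XU\big(z(x,\lambda\phi(x))\big)+O(\lambda^{-1})
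\]
has the required properties for large $\lambda$. Shrinking $\beta$ to zero in the last expression gives the homotopy.
\end{proof}

\subsection*{Waves.}
Let $\xi\in\R^3$ be a constant vector and $\nu\geq1$. For a complex function or tensor $T$ on $Y$ we write $T=O^\xi_\nu(a)$ if
\[
\big|(\partial_{k_1}-i\xi_{k_1})\cdots(\partial_{k_r}-i\xi_{k_r})T\big|\le C_r\,a\,\nu^r\qquad\text{for all }r\geq0,
\]
where the $C_r$ do not depend on the sizes and frequencies in play. We abbreviate $O^0_\nu$ to $O_\nu$, and use $O(a)$ for a bound in sup norm only. The following rules are immediate.
\begin{itemize}
\item The product of $O_\nu^\xi(a)$ and $O_\nu^{\xi'}(a')$ is $O_\nu^{\xi+\xi'}(aa')$, and conjugation changes the sign of $\xi$.
\item If $T=O^\xi_\nu(a)$, then $\partial_kT=i\xi_kT+O_\nu^\xi(\nu a)$.
\item If $T=O^\xi_\nu(a)$ and $\nu+|\xi|\le C\nu'$, then $T=O_{\nu'}(a)$.
\end{itemize}
The one-form defined by $\xi$ need not be closed, so there may be no plane wave with this wave vector. The next lemma provides a substitute.

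\begin{lemma}\label{carrier}
There is an integer $M$, depending only on $(Y,g)$, with the following property. For all large $\mu$ and all vectors $\xi^1,\dots,\xi^M$ of length at most $\mu^2$, there are functions $u_c=O_\mu^{\xi^c}(1)$ with $\sum_{c=1}^M|u_c|^2=1$.
\end{lemma}

\begin{proof}
Take real functions $\chi_p=O_\mu(1)$ with $\sum\chi_p^2=1$, where $\chi_p$ is supported in the ball of radius $1/\mu$ about $p$ and $p$ runs over a maximal $1/(4\mu)$-separated set. They can be divided into $M$ families, with $M$ independent of $\mu$, so that the supports in each family are disjoint. For $p$ in the $c$-th family, let $\phi_p$ be linear in a chart from a fixed finite atlas, with $\nabla\phi_p(p)=\xi^c$. On the support of $\chi_p$ we have $\nabla\phi_p-\xi^c=O_\mu(|\xi^c|/\mu)=O_\mu(\mu)$. So we may take $u_c=\sum\chi_pe^{i\phi_p}$, summed over the $c$-th family.
\end{proof}

Define a complex bilinear map $P$, and an operator $L$ on matrix-valued functions, by
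\[
P(v,v')=(v\cdot v')I-\tfrac12(v\otimes v'+v'\otimes v),\qquad
L\Phi=\sum_k\big(\hat e_k\partial_k\Phi+(\hat e_k\partial_k\Phi)^T\big).
\]
We write $P(v)=P(v,v)=\hat v\hat v^T$.

Let $n_1,\dots,n_6$ be unit vectors along the six diagonals through the centre of a regular icosahedron. The $n_j\otimes n_j$ form a basis of the symmetric matrices, with sum $2I$. So the $P(n_j)$ form a basis with sum $4I$; let $\tau_j$ be the dual basis. Let $\Lambda$ be the finite set of non-zero vectors of the form $\pm cn_j$ or $\pm cn_j\pm c'n_{j'}$, with $c,c'\in\{1,\dots,M\}$. Fix a unit vector $n_0$ parallel to no element of $\Lambda$, and put $P_0=P(n_0)$.

The next lemma is our version of the integration by parts in \cite{CHI}.

\begin{lemma}\label{parts}
Fix $\zeta\in\R^3\setminus\{0\}$. Let $\lambda\geq\nu$, and let $T=O_\nu^{\lambda\zeta}(a)$ be a field of symmetric matrices.
\begin{enumerate}
\item If $\zeta\cdot T\zeta=0$, there is $\Phi=O_\nu^{\lambda\zeta}(a/\lambda)$ with $T=L\Phi+O_\nu^{\lambda\zeta}(a\nu/\lambda)$.
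\item If $\zeta$ is not parallel to $n_0$, then for every $N\geq1$ there are $\Phi=O_\nu^{\lambda\zeta}(a/\lambda)$ and a function $\rho$ with
\[
T=L\Phi+\rho P_0+O\big(a(\nu/\lambda)^N\big),\qquad \rho=\frac{\zeta\cdot T\zeta}{|\zeta\times n_0|^2}+O_\nu^{\lambda\zeta}(a\nu/\lambda).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\pi$ be the projection onto $\zeta^\perp$, and let $W=\frac12\pi T\pi+\pi T(I-\pi)$. Then $W+W^T=T$, and the columns of $W$ are orthogonal to $\zeta$. So $\Phi=-\hat\zeta W/(i\lambda|\zeta|^2)$ satisfies $i\lambda\hat\zeta\Phi=W$, and the claim follows from the rule for derivatives.

(2) Since $\zeta\cdot P_0\zeta=|\zeta\times n_0|^2$, part (1) applies after subtracting $(\zeta\cdot T\zeta)|\zeta\times n_0|^{-2}P_0$ from $T$. Repeat this on the remainder, $N$ times in all.
\end{proof}

\subsection*{The iteration.}
For a constant matrix $R$ and a number $\varepsilon_0>0$, consider the conditions
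\begin{equation}\label{hyp}
\|XX^T-I+\delta R\|_0\le\varepsilon_0\delta,\qquad \|X\|_1\le\delta^{1/2}\mu .
\end{equation}

\begin{prop}\label{stage}
There are a positive definite $R$ and $\varepsilon_0>0$ such that, for each integer $N\geq2$, the following holds for some $\kappa\geq2$. Let $0<\delta\le\kappa^{-2N}$ and $\mu\geq1/\delta$, and let $X$ be a smooth divergence-free triple satisfying \eqref{hyp}. Then there is a smooth divergence-free $X'$ which satisfies \eqref{hyp} with the parameters
\[
\delta'=\kappa^{1-N}\delta,\qquad \mu'=\kappa^{3(N+1)/2}\mu,
\]
and such that $\|X'-X\|_0\le\kappa\delta^{1/2}$ and $\|X'-X\|_{-1}\le\kappa/\mu$.
\end{prop}

\begin{proof}
We take $R=P_0+\eta I$, where $\eta\in(0,1)$ is fixed in Step 2 in terms of $M$ and $n_0$ only. As $\tau_j(I)=1/4$, we can then choose $\varepsilon_0$ so that
\begin{equation}\label{eps}
|T-\eta I|\le5\varepsilon_0\quad\Longrightarrow\quad \eta/8\le\tau_j(T)\le\eta\ \text{ for all }j.
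\end{equation}
Constants may depend on $(Y,g)$ and $N$, but not on $\kappa,\delta,\mu$. The number $\kappa$ is chosen large at the end. Put $\lambda_1=\kappa\mu$ and $\lambda_2=\kappa^{N}\lambda_1$. Since $\mu\geq\kappa^{2N}$, we have $M\lambda_2\le\mu^2$ once $\kappa\geq M$.

\smallskip
\textit{Step 1: mollification.} Fix a smooth divergence-free framing $Z$. For $t\in\R^3$ let $F_t$ be the time-one flow of $\sum t_iZ_i$. Let $\varphi$ be a smooth probability density supported in the unit ball, and for a tensor field $T$ put
\[
S_\ell T=\int\varphi(t)F_{\ell t}^*T\,dt.
\]
The $F_t$ preserve volume, so $S_\ell$ preserves divergence-free vector fields. For small $\ell$, the substitution $y=F_{\ell t}(x)$ gives
\[
S_\ell T(x)=\int k_\ell(x,y)\,m(x,y)T(y)\,dy .
\]
Here $k_\ell(x,\cdot)$ is a probability density supported within distance $C\ell$ of $x$, with $|\partial_x^rk_\ell|\le C_r\ell^{-3-r}$. The linear map $m(x,y)$ is smooth, independent of $\ell$, and the identity when $x=y$. Consequently the usual estimates hold:
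\begin{gather*}
\|\partial^rS_\ell T\|_0\le C_r\ell^{-r}\|T\|_0,\qquad \|\partial^{r+1}S_\ell X\|_0\le C_r\ell^{-r}\|X\|_1,\\
\|S_\ell X-X\|_0\le C\ell\|X\|_1,\qquad\|S_\ell X-X\|_{-1}\le C\ell\|X\|_0 .
\end{gather*}
Regard $XX^T$ as the tensor $\sum X_i\otimes X_i$. The commutator $V=S_\ell(XX^T)-(S_\ell X)(S_\ell X)^T$ equals
\[
\tfrac12\iint k_\ell(x,y)k_\ell(x,y')\,\Delta\Delta^T\,dy\,dy',\qquad \Delta=m(x,y)X(y)-m(x,y')X(y').
\]
On the support of the integrand, $\Delta$ and its $x$-derivatives are $O(\ell\|X\|_1)$. Hence $\|\partial^rV\|_0\le C_r\ell^{2-r}\|X\|_1^2$.

Take $\ell=\theta/\mu\le\theta\delta$ with $\theta$ a small constant, and put
\[
\tilde X=S_\ell X,\qquad \cD=I-\delta'R-\tilde X\tilde X^T,\qquad K=(\curl\tilde X)\tilde X^T+\tilde X(\curl\tilde X)^T .
\]
With $G=I-\delta R$ we have
\[
\tilde X\tilde X^T=G+(S_\ell G-G)+S_\ell(XX^T-G)-V.
\]
The last three terms are $O_\mu(\delta)$, and their sup norms are at most $C\theta\delta$, $2\varepsilon_0\delta$ and $C\theta^2\delta$ respectively. So for $\theta$ small and $\kappa$ large,
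\begin{equation}\label{moll}
\|\cD-\delta R\|_0\le4\varepsilon_0\delta,\qquad \cD=O_\mu(\delta),\qquad \partial\tilde X,\ K=O_\mu(\delta^{1/2}\mu).
\end{equation}
Our aim is to find a real function $w$ and a real matrix field $\Phi$ with
\begin{equation}\label{aim}
P(\nabla w)+wK-L\Phi=\cD+O(\delta\kappa^{-N}).
\end{equation}

\smallskip
\textit{Step 2: slow waves.} For each $j=1,\dots,6$, Lemma \ref{carrier} gives $u_{jc}=O_\mu^{c\lambda_1n_j}(1)$ with $\sum_c|u_{jc}|^2=1$. For real functions $a=(a_1,\dots,a_6)$ put
\[
z_{jc}=\frac{a_ju_{jc}}{\sqrt2\,c\lambda_1},\qquad w_1=\sum_{j,c}(z_{jc}+\bar z_{jc}).
\]
If $a=O_\mu(A)$, then $\nabla z_{jc}=\frac{i}{\sqrt2}a_ju_{jc}n_j+O_\mu^{c\lambda_1n_j}(A/\kappa)$. So the non-oscillating part of $P(\nabla w_1)$ is
\[
2\sum_{j,c}P(\nabla z_{jc},\nabla\bar z_{jc})=\sum_ja_j^2P(n_j)+Q(a,a),
\]
where $Q$ is a real bilinear operator such that $Q(a,a')=O_\mu(AA'/\kappa)$ whenever $a=O_\mu(A)$ and $a'=O_\mu(A')$.

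Following \cite{Kal,CHI}, set $a^0=0$ and
\[
a_j^{m+1}=\tau_j\big(\cD-\delta P_0-Q(a^m,a^m)\big)^{1/2}.
\]
For $\kappa$ large, \eqref{eps}, \eqref{moll} and induction on $m<N$ give
\[
\eta\delta/8\le(a_j^{m+1})^2\le\eta\delta,\qquad a^{m+1}=O_\mu(\delta^{1/2}),\qquad a^{m+1}-a^m=O_\mu(\delta^{1/2}\kappa^{-m}).
\]
We take $a=a^N$. The non-oscillating part of $P(\nabla w_1)$ is then $\cD-\delta P_0+O(\delta\kappa^{-N})$.

The rest of $P(\nabla w_1)+w_1K$ is a finite sum of symmetric terms $O_\mu^{\lambda_1\zeta}(\delta)$ with $\zeta\in\Lambda$. Those coming from $P(\nabla w_1)$ have sup norm at most $C_0\eta\delta+C\delta/\kappa$ with $C_0$ absolute, and those coming from $w_1K$ are $O(\delta/\kappa)$. Apply Lemma \ref{parts}(2) to each term, sum, and take real parts. We obtain $\Phi_1=O_{\lambda_1}(\delta/\lambda_1)$ and $\rho=O_{\lambda_1}(\delta)$ with
\begin{equation}\label{slow}
P(\nabla w_1)+w_1K-L\Phi_1=\cD-(\delta-\rho)P_0+O(\delta\kappa^{-N}).
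\end{equation}
Moreover $\|\rho\|_0\le C_1\eta\delta+C\delta/\kappa$, where $C_1\geq1$ depends only on $M$ and $n_0$. We fix $\eta=1/(4C_1)$. For $\kappa$ large we then have $\|\rho\|_0\le\delta/2$, so that $b=(\delta-\rho)^{1/2}=O_{\lambda_1}(\delta^{1/2})$.

\smallskip
\textit{Step 3: the fast wave.} Take $v_c=O_\mu^{c\lambda_2n_0}(1)$ with $\sum|v_c|^2=1$, and put
\[
w_2=\sum_c\frac{b\,(v_c+\bar v_c)}{\sqrt2\,c\lambda_2},\qquad f=\frac{ib}{\sqrt2}\sum_c(v_c-\bar v_c),\qquad w=w_1+w_2 .
\]
Then $\nabla w_2=fn_0+O(\delta^{1/2}\kappa^{-N})$ and $w_2K=O(\delta\kappa^{-N})$. Hence
\[
P(\nabla w)+wK=P(\nabla w_1)+w_1K+b^2P_0+T+O(\delta\kappa^{-N}),
\]
where $T=(f^2-b^2)P_0+2fP(\nabla w_1,n_0)$.

The non-oscillating part of $f^2$ is $b^2$, and $\nabla w_1=O_{\lambda_1}(\delta^{1/2})$. So $T$ is a finite sum of terms $T'=O_{\lambda_1}^{m\lambda_2n_0}(\delta)$ with integers $0<|m|\le2M$. Each satisfies $n_0\cdot T'n_0=0$, because $n_0\cdot P(v,n_0)n_0=0$ for every $v$. By Lemma \ref{parts}(1), $T=L\Phi_2+O(\delta\kappa^{-N})$ for a real $\Phi_2=O_{\lambda_2}(\delta/\lambda_2)$. Together with \eqref{slow}, this proves \eqref{aim} for $\Phi=\Phi_1+\Phi_2$.

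\smallskip
\textit{Step 4: the new triple.} By construction,
\begin{align*}
w&=O(\delta^{1/2}/\mu),&\partial w&=O(\delta^{1/2}),&\partial^2w&=O(\delta^{1/2}\lambda_2),\\
\Phi&=O(\delta/\mu),&\partial\Phi&=O(\delta),&\partial^2\Phi&=O(\delta\lambda_2).
\end{align*}
Define $X'=\tilde X+\curl(w\tilde X-\Phi\tilde X)$. It is divergence-free, and
\[
X'=\Big(I+\widehat{\nabla w}-\sum_k\hat e_k\partial_k\Phi\Big)\tilde X+w\curl\tilde X+O(\delta^{3/2}).
\]
Since $\widehat{\nabla w}$ is skew, $\tilde X\tilde X^T=I+O(\delta)$ and $w\curl\tilde X=O(\delta)$, we get
\[
X'X'^T=\tilde X\tilde X^T+P(\nabla w)+wK-L\Phi+O(\delta^{3/2})=I-\delta'R+O(\delta\kappa^{-N}).
\]
Here we used \eqref{aim} and $\delta^{1/2}\le\kappa^{-N}$. The same bounds give
\[
\|X'\|_1\le C\delta^{1/2}\kappa^{N+1}\mu,\qquad \|X'-X\|_0\le C\delta^{1/2},\qquad \|X'-X\|_{-1}\le C/\mu .
\]
As $\delta'=\kappa\cdot\delta\kappa^{-N}$ and $\delta'^{1/2}\mu'=\kappa\cdot\delta^{1/2}\kappa^{N+1}\mu$, all the claims hold once $\kappa$ exceeds $C$ and $C/\varepsilon_0$.
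\end{proof}

\subsection*{The Fueter operator.}
For $u:Y\to\R^3$, let $\nabla u$ be the matrix with columns $\nabla u_j$. Let $\Pi$ be the orthogonal projection of $3\times3$ matrices onto $\R I\oplus\mathfrak{so}(3)$. For a framing $X$ define
\[
D_Xu=\Pi(X^T\nabla u).
\]
The entries of $X^T\nabla u$ are $X_i(u_j)$. If $u$ is viewed as taking values in the imaginary quaternions, then $D_Xu=0$ is the Fueter equation $\mathbf{i}X_1u+\mathbf{j}X_2u+\mathbf{k}X_3u=0$. The operator has injective symbol, since in the Hilbert--Schmidt norm
\begin{equation}\label{symbol}
|\Pi(\xi\otimes v)|^2=\tfrac13(\xi\cdot v)^2+\tfrac12|\xi\times v|^2\geq\tfrac13|\xi|^2|v|^2 .
\end{equation}
We call $X$ \textit{regular} if every $u\in H^1(Y;\R^3)$ with $D_Xu=0$ is constant. Salamon \cite[Lemma 2.3]{Sal} proved that, among smooth divergence-free framings, those for which the Fueter equation has only constant quaternion-valued solutions are open and dense. In particular, regular framings are dense.

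\begin{lemma}\label{regular}
Let $\bar X$ be a smooth regular divergence-free framing with $\|\bar X\bar X^T-I\|_0\le1/10$. Let $X^m$ be divergence-free framings with $\|X^m-\bar X\|_0\le1/4$ which converge weakly to $\bar X$. Then $X^m$ is regular for large $m$.
\end{lemma}

\begin{proof}
By \eqref{symbol} and G\r{a}rding's inequality, $\|D_{\bar X}u\|_{L^2}\geq\frac12\|\nabla u\|_{L^2}-C\|u\|_{L^2}$. Hence
\[
\|D_{X^m}u\|_{L^2}\geq\tfrac14\|\nabla u\|_{L^2}-C\|u\|_{L^2}
\]
with $C$ independent of $m$. Suppose that, along a subsequence, $D_{X^m}u^m=0$ for functions $u^m$ with mean zero and unit $L^2$ norm. They are bounded in $H^1$, so we may assume that they converge to some $u\in H^1$ strongly in $L^2$. Then
\[
X_i^m(u^m_j)=\mathrm{div}(u_j^mX_i^m)\longrightarrow\mathrm{div}(u_j\bar X_i)=\bar X_i(u_j)
\]
as distributions. So $D_{\bar X}u=0$ and $u$ is not constant, a contradiction.
\end{proof}

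\begin{lemma}\label{smooth}
Let $0<\alpha<\alpha'<1$. A regular orthonormal divergence-free framing $X$ of class $C^{\alpha'}$ is the limit in $C^\alpha$ of smooth conformal divergence-free framings.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the space of $u\in C^{1,\alpha}(Y;\R^3)$ with mean zero. Let $\mathcal Z$ be the quotient of the space of $C^\alpha$ triples of vector fields by the closed subspace of divergence-free triples. For a $C^\alpha$ triple $\Xi$ and $u\in\mathcal U$, put
\[
\mathcal N(\Xi,u)=\big[\,\Xi\exp(D_\Xi u)\,\big]\in\mathcal Z .
\]
This is a smooth map of Banach spaces, with $\mathcal N(X,0)=0$. Its derivative in $u$ at $(X,0)$ sends $u$ to $[XD_Xu]$, and the equation $[XD_Xu]=[F]$ reads
\[
\int_Y\langle D_Xu,D_X\varphi\rangle=\int_Y\langle F,\nabla\varphi\rangle\qquad\text{for all }\varphi\in H^1(Y;\R^3).
\]
By G\r{a}rding's inequality, Rellich's theorem and the regularity of $X$, the left side is coercive on $H^1$ functions of mean zero. So there is a unique solution of mean zero. The system is in divergence form, has $C^\alpha$ coefficients, and satisfies the Legendre--Hadamard condition by \eqref{symbol}. Schauder theory \cite[Ch.~5]{GM} therefore gives $u\in C^{1,\alpha}$, and the derivative is an isomorphism $\mathcal U\to\mathcal Z$.

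Mollifying $X$ and applying Gram--Schmidt gives smooth orthonormal framings $\Xi^m\to X$ in $C^\alpha$. For large $m$, the implicit function theorem provides $u^m\to0$ in $\mathcal U$ such that $X^m=\Xi^m\exp(D_{\Xi^m}u^m)$ is divergence-free. The exponential of an element of $\R I\oplus\mathfrak{so}(3)$ is a positive multiple of a rotation, so $X^m$ is conformal. Also $X^m\to X$ in $C^\alpha$.

Finally, $u^m$ is a $C^{1,\alpha}$ solution of a system $\mathrm{div}\,\mathcal A(x,\nabla u^m)=0$ with $\mathcal A$ smooth. By \eqref{symbol}, this system satisfies the Legendre--Hadamard condition when $\nabla u^m$ is small. Difference quotients and the Schauder estimates show that $u^m$, and hence $X^m$, is smooth.
\end{proof}

\subsection*{Proof of the main result.}
By Theorem \ref{gromov} and scaling, the given homotopy class contains a short smooth divergence-free framing $X$. Choose $N$ and $\alpha'$ with
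\[
\alpha<\alpha'<\frac{N-1}{3(N+1)},
\]
and let $\kappa$ be as in Proposition \ref{stage}. Fix $\delta\le\kappa^{-2N}$ so small that $4\kappa\delta^{1/2}\le1/4$, that $(|R|+\varepsilon_0)\delta\le1/10$, and that $G=I-\delta R$ satisfies $(\det G)^{1/2}G^{-1}>h(X)$.

Apply Lemma \ref{approx} with $k=(\det G)^{1/2}G^{-1}$. It gives a smooth divergence-free $\bar X$, homotopic to $X$, with $\|\bar X\bar X^T-G\|_0<\varepsilon_0\delta$. After a small perturbation we may assume that $\bar X$ is regular.

For every large $\mu$, the framing $\bar X$ satisfies \eqref{hyp} and $\mu\geq1/\delta$. The conditions on the parameters persist under $(\delta,\mu)\mapsto(\delta',\mu')$, so we can iterate Proposition \ref{stage}. We obtain smooth divergence-free triples $X^{(q)}$, with $X^{(0)}=\bar X$ and parameters
\[
\delta_q=\kappa^{(1-N)q}\delta,\qquad\mu_q=\kappa^{3(N+1)q/2}\mu.
\]
Interpolation between the $C^0$ and $C^1$ bounds gives
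\[
\|X^{(q+1)}-X^{(q)}\|_{C^{\alpha'}}\le C_\kappa\,\delta_q^{1/2}\mu_q^{\alpha'},
\]
which decays geometrically by the choice of $\alpha'$. The limit $X^\mu$ is of class $C^{\alpha'}$, divergence-free and orthonormal. Summing the other estimates in Proposition \ref{stage} gives
\[
\|X^\mu-\bar X\|_0\le4\kappa\delta^{1/2}\le1/4,\qquad \|X^\mu-\bar X\|_{-1}\le2\kappa/\mu .
\]
By the first bound, the segment from $\bar X$ to $X^\mu$ consists of framings, so $X^\mu$ lies in the given class. By Lemma \ref{regular}, $X^\mu$ is regular for large $\mu$. Lemma \ref{smooth} now completes the proof of Theorem \ref{main}.\qed

\subsection*{Smooth framings of flat tori.}
We turn to Theorem \ref{torus}. Let $Y$ be a flat torus, with Euclidean coordinates $x^j$, and let $X:Y\to\SO(3)$ be smooth and divergence-free. Define a matrix field $A$, with columns $A_j$, by $\partial_jX=\hat A_jX$, and put
\[
H=\tr A,\qquad B=HI-A.
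\]
We first recall the structure equations (compare \cite{FM}). Since $\mathrm{div}X_i=\big(\sum_je_j\times A_j\big)\cdot X_i$, the matrix $A$ is symmetric. The Maurer--Cartan equation is $\partial_jA_k-\partial_kA_j=A_j\times A_k$. Contracting it with $e_j\times e_k$, and with $e_j$, gives
\begin{equation}\label{gauss}
\sigma_2(A)=0,\qquad\mathrm{div}\,B=0,
\end{equation}
where $\sigma_2$ is the second elementary symmetric function of the eigenvalues.

The first equation says that $|A|=|H|$, where in this section $|\cdot|$ is the Hilbert--Schmidt norm. Thus $\pm B\geq0$ wherever $\pm H\geq0$. It also implies
\begin{equation}\label{alg}
\det B=-\det A,\qquad AB=-\cof A,\qquad \cof A=0\ \text{ wherever }\det A=0 .
\end{equation}

The key point is the following lemma. Its proof adapts two ideas from the theory of minimal varieties: the barrier principle \cite{Whi}, and the convexity properties of $-\log$ of the distance function \cite{HL}.

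\begin{lemma}\label{sign}
The function $\det A$ does not change sign.
\end{lemma}

\begin{proof}
Let $U_\pm=\{\pm H>0\}$, and let $B_\pm$ equal $\pm B$ on $U_\pm$ and zero elsewhere. As $B$ vanishes wherever $H$ does, the fields $B_\pm$ are Lipschitz, positive semidefinite and divergence-free. By \eqref{alg}, it suffices to prove that $\det B_-=0$ if $U_+$ is non-empty. Let $S$ be the closure of $U_+$ and $d$ the distance to $S$, so that $d>0$ on $U_-$. Local computations are made in the universal cover.

\smallskip
\textit{Step 1.} Let $x\in S$, let $\nu$ be a unit vector, and let $q$ be a symmetric matrix with $q\nu=0$. Suppose that
\[
\nu\cdot z+\tfrac12z\cdot qz\le o(|z|^2)\qquad\text{for }x+z\in S.
\]
We claim that $\tr q\le0$.

Otherwise choose $0<4\varepsilon<\tr q$, and put $F(x+z)=\exp\big(s(\nu\cdot z+\frac12z\cdot qz-\varepsilon|z|^2)\big)$ with $s>0$. The restriction of $F$ to $S$ has a strict local maximum, equal to $1$, at $x$. We have $\nabla^2F(x)=s\,q'$ with $q'=s\,\nu\otimes\nu+q-2\varepsilon I$, and
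\[
(\tr q')^2-|q'|^2=2s(\tr q-4\varepsilon)+O(1).
\]
So for large $s$ we have $\tr\nabla^2F>|\nabla^2F|$ on a small ball about $x$. At points of $U_+$ in this ball,
\[
\langle B_+,\nabla^2F\rangle\geq H\big(\tr\nabla^2F-|\nabla^2F|\big)>0 .
\]
For $c<1$ close to $1$, the vector field $B_+\nabla(F-c)_+^3$ has compact support in the ball. Its divergence is
\[
3(F-c)_+^2\langle B_+,\nabla^2F\rangle+6(F-c)_+\,\nabla F\cdot B_+\nabla F .
\]
This is non-negative, and it is positive at points of $U_+$ near $x$. That contradicts the divergence theorem.

\smallskip
\textit{Step 2.} The function $d$ is locally semiconcave on $\{d>0\}$. By Alexandrov's theorem it has a second-order Taylor expansion at almost every $y\in U_-$, with unit gradient $\nu$ and a Hessian $\nabla^2d$ that annihilates $\nu$. We claim that at such a point
\begin{equation}\label{two}
\langle B_-,\nabla^2d\rangle\le\frac{\nu\cdot B_-\nu}{2d},\qquad \nu\cdot B_-\nu\le Cd^2 .
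\end{equation}

Let $x=y-d\nu$ be the nearest point of $S$. Use an orthonormal basis $e_1,e_2,e_3=\nu$ in which $\nabla^2d(y)=\mathrm{diag}(k_1,k_2,0)$, and let $b_1,b_2,b_3$ be the diagonal entries of $B_-(y)$. For $t_1,t_2\in\R$ and $x+z\in S$, the point $y'=y+(t_1z_1,t_2z_2,z_3)$ satisfies
\[
d(y')\le|y'-x-z|=d+\frac{(t_1-1)^2z_1^2+(t_2-1)^2z_2^2}{2d}+O(|z|^4).
\]
Expanding the left side and applying Step 1, we find
\[
k_1t_1^2+k_2t_2^2\le\frac{(t_1-1)^2+(t_2-1)^2}{d}.
\]
The choice $t_i=2\sqrt{b_i}/(\sqrt{b_1}+\sqrt{b_2})$ gives
\[
k_1b_1+k_2b_2\le\frac{(\sqrt{b_1}-\sqrt{b_2})^2}{2d},
\]
an inequality which is trivial if $b_1=b_2=0$. On the other hand, $\sigma_2(A)=0$ gives
\[
4b_1b_2-(b_3-b_1-b_2)^2=4\sum_{i<j}A_{ii}A_{jj}=4\sum_{i<j}A_{ij}^2\geq0,
\]
so $(\sqrt{b_1}-\sqrt{b_2})^2\le b_3$. This proves the first inequality in \eqref{two}.

For the second, note that $H\le0$ on the ball of radius $d$ about $y$, and $H(x)\geq0$. So $H$, $\partial_1H$ and $\partial_2H$ vanish at $x$. Since $|A|=|H|$, the same holds for $A$, and hence for $B$. Then $\mathrm{div}\,B=0$ gives $\partial_3B_{33}(x)=0$, and Taylor's theorem gives $|B_{33}(y)|\le Cd^2$.

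\smallskip
\textit{Step 3.} Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Let $f'(t)=\chi(t/\varepsilon)/t$. The function $f(d)$ is semiconcave on $Y$, so its distributional Hessian is a measure with negative semidefinite singular part. Pair this measure with $B_-$, which is continuous and divergence-free, and use the first inequality in \eqref{two}:
\[
0\le\int_{U_-}\Big(f''(d)+\frac{f'(d)}{2d}\Big)\nu\cdot B_-\nu
=\int_{U_-}\Big(\frac{\chi'(d/\varepsilon)}{\varepsilon d}-\frac{\chi(d/\varepsilon)}{2d^2}\Big)\nu\cdot B_-\nu .
\]
By the second inequality in \eqref{two}, the term containing $\chi'$ contributes at most $C\,\mathrm{vol}\{0<d<2\varepsilon\}$, which tends to zero with $\varepsilon$. Hence $\nu\cdot B_-\nu=0$ almost everywhere in $U_-$. As $B_-$ is semidefinite and continuous, $\det B_-=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
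Let $\theta^1,\theta^2,\theta^3$ be the right-invariant one-forms on $\SO(3)$ with $X^*\theta^k=\sum_jA_{kj}dx^j$. Give $\SO(3)$ the metric and orientation for which they form a positive orthonormal coframing. The Jacobian of $X$ is then $\det A$. At a regular value $p$ of $X$ put
\[
\Sigma(p)=\sum_{x\in X^{-1}(p)}\mathrm{sgn}(\det A(x))\,A(x)^{-1}.
\]
By the area formula and the last statement in \eqref{alg}, $\Sigma$ is integrable, and for every continuous $\varphi$
\[
\int_{\SO(3)}\varphi\,\Sigma=\int_Y(\varphi\circ X)\cof A .
\]
Consider the one-forms $\omega^j=\sum_k\Sigma_{jk}\theta^k$. For a smooth one-form $\beta$ and a smooth function $\varphi$ on $\SO(3)$, this formula and \eqref{gauss}, \eqref{alg} give
\[
\int\omega^j\wedge d\beta=\int_Ydx^j\wedge X^*d\beta=0,\qquad
\int\langle\omega^j,d\varphi\rangle=-\int_Ye_j\cdot B\nabla(\varphi\circ X)=0 .
\]
So the $\omega^j$ are weakly closed and coclosed, and therefore harmonic. Since $b_1(\SO(3))=0$, we conclude that $\Sigma=0$ almost everywhere.

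Suppose that $X$ has degree $\pm2$. By Lemma \ref{sign}, every regular value has exactly two preimages $x,x'$, and $\det A$ has the same sign at both. At a regular value where $\Sigma=0$ we get $A(x')=-A(x)$. These two $3\times3$ matrices have determinants of opposite signs, a contradiction.
\end{proof}

\begin{remark}
The proof of Theorem \ref{main} gives an h-principle of Nash--Kuiper type. In it, $\bar X$ can be taken arbitrarily close to $X$ in $\|\cdot\|_{-1}$. So every short smooth divergence-free framing is a weak limit of orthonormal divergence-free framings of class $C^\alpha$ in its own homotopy class.

Two questions are left open. First, Theorems \ref{main} and \ref{torus} show that existence in every homotopy class holds below $C^{1/3}$ and fails in $C^\infty$, but they do not locate the threshold, and we do not claim that $1/3$ is optimal. Second, we do not settle Bryant's question for smooth framings when the homotopy class is not prescribed. Flat tori have parallel framings, so Theorem \ref{torus} does not give a closed Riemannian three-manifold with no smooth orthonormal divergence-free framing at all.
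\end{remark}

\end{document}
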